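\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theolett}{Theorem}
\renewcommand{\thetheolett}{\Alph{theolett}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[One-sided decay for the ZK equation]{A short proof of the propagation of one-sided decay for the Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mendez and Ria\~no proved that polynomial decay of any order $r>0$ on a suitable half-space is preserved by the Zakharov-Kuznetsov flow in every dimension, and that it produces $\lfloor 2r\rfloor$ derivatives at positive times. We give a short proof of their theorem. It uses one energy inequality, for integer derivatives and the bounded weight $1+\tanh$. Integrating this inequality over the translates of the weight gives all the polynomial weights, and a two-term identity for Fourier multipliers gives the fractional derivatives. Neither pseudo-differential calculus nor propagation of regularity is needed. The argument also yields the weight $\langle\sigma\cdot x\rangle^{r-s/2}$ for $J^su$ when $0\le s\le\lfloor 2r\rfloor$, explicit rates as $t\to0^+$, and the corresponding result for exponential decay.
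\end{abstract}

\maketitle

\section{Introduction}

This note deals with real-valued solutions of the initial value problem (IVP) for the \emph{Zakharov-Kuznetsov} (ZK) equation
\begin{equation}\label{ZK}
\left\{\begin{aligned}
&\partial_tu+\partial_{x_1}\Delta u+u\partial_{x_1}u=0,\qquad x\in\R^n,\ t\ge0,\\
&u(x,0)=u_0(x),
\end{aligned}\right.
\end{equation}
with $n\ge2$. The equation originates in the theory of magnetized plasmas \cite{ZK}, and for $n=1$ it becomes the \emph{Korteweg-de Vries} (KdV) equation. Local well-posedness in $H^s(\R^n)$ holds for $s>-\frac14$ if $n=2$ \cite{Kin}, and for $s>\frac{n-4}{2}$ if $n\ge3$ \cite{HK}.

For these equations, decay of the data on the right is converted into smoothness. For KdV this was shown by Kato \cite{Kato83} with exponential weights and by Kruzhkov and Faminskii \cite{KF} with polynomial ones. Craig, Kappeler and Strauss \cite{CKS} treated general equations of KdV type. Two-dimensional results are due to Levandosky \cite{Lev} and to Faminskii and Antonova \cite{FA}. Isaza, Linares and Ponce \cite{ILP} studied the propagation of regularity and decay on moving half-lines, and Linares and Ponce \cite{LP} did so on half-spaces for ZK with $n=2,3$. For recent microlocal results on linear ZK-type operators, see \cite{FT}.

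Mendez and Ria\~no \cite{MR} obtained a theorem that covers all dimensions, all real decay rates, and fractional derivatives. Their proof develops a calculus of weighted pseudo-differential operators, with commutator, localization and interpolation formulas. It also uses the fractional propagation of regularity theorem of \cite{Men}, a well-posedness theorem in weighted spaces, and an induction over nested cutoff functions. We are not aware of another proof. Our purpose is to give one that needs none of these tools.

\subsection{Main results}

For $\sigma=(\sigma_1,\sigma')\in\R\times\R^{n-1}$ and $\gamma<\gamma'$, write
\[
\mathcal H_{\{\sigma,\gamma\}}=\{x:\sigma\cdot x>\gamma\},\qquad
Q_{\{\sigma,\gamma,\gamma'\}}=\{x:\gamma<\sigma\cdot x<\gamma'\}.
\]
The admissible directions are those with
\begin{equation}\label{cone}
\sigma_1>0\qquad\text{and}\qquad\sqrt3\,\sigma_1>|\sigma'|.
\end{equation}
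We fix $s_0>\frac n2+1$. The solutions under consideration come from the classical local theory, obtained by the energy method of \cite{BS,Kato75}; see \cite{Kin,HK} for much stronger results.

\begin{theolett}\label{LWP}
For $u_0\in H^{s_0}(\R^n)$ there are $T=T(\|u_0\|_{H^{s_0}})>0$ and a unique solution $u\in C([0,T];H^{s_0})$ of \eqref{ZK}, and $\sup_{[0,T]}\|u(t)\|_{H^{s_0}}\lesssim\|u_0\|_{H^{s_0}}$.

Let $u\in C([0,T];H^{s_0})$ be a solution on any compact interval, and let $u_{0,j}\in H^\infty$ tend to $u_0$ in $H^{s_0}$. Then for large $j$ the solution $u_j$ with data $u_{0,j}$ lies in $C([0,T];H^\infty)$, and $u_j\to u$ in $C([0,T];H^{s_0})$.
\end{theolett}

The result to be reproved is the following.

\begin{theolett}[{\cite[Theorem 1.1]{MR}}]\label{MRthm}
Let $n\ge2$, let $\sigma$ satisfy \eqref{cone}, and let $r>0$, $m=\lfloor2r\rfloor$, $\kappa\in\R$. Suppose that $u_0\in H^{s_0}(\R^n)$ and $\langle\sigma\cdot x\rangle^ru_0\in L^2(\mathcal H_{\{\sigma,\kappa\}})$, and let $u$ be the solution given by Theorem \ref{LWP}. Let $\nu,\epsilon,\delta>0$ and $\tau\ge5\epsilon$, and put $\mathcal H_t=\mathcal H_{\{\sigma,\kappa+\epsilon-\nu t\}}$ and $Q_t=Q_{\{\sigma,\kappa+\epsilon-\nu t,\kappa+\tau-\nu t\}}$. Then
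\begin{gather}
\sup_{0\le t\le T}\int_{\mathcal H_t}\langle\sigma\cdot x\rangle^{2r}u^2\dd x\le c^*,\label{B1}\\
\int_\delta^T\!\!\int_{Q_t}(J^{m+1}u)^2\dd x\dd t\le c^*.\label{B2}
\end{gather}
If $2r\notin\mathbb Z$, then
\begin{equation}\label{B3}
\int_\delta^T\!\!\int_{\mathcal H_t}\langle\sigma\cdot x\rangle^{2r-m-1}|\nabla J^mu|^2\dd x\dd t\le c^*.
\end{equation}
If $r\ge\frac12$, $0\le s\le m$ and $r_s=\max\{(1-\frac sm)r,\,r-\frac{\lceil s\rceil}2\}$, then
\begin{equation}\label{B4}
\sup_{\delta\le t\le T}\int_{\mathcal H_t}\langle\sigma\cdot x\rangle^{2r_s}(J^su)^2\dd x\le c^*.
\end{equation}
Apart from the parameters in each estimate, $c^*$ depends only on $\|u_0\|_{H^{s_0}}$ and $\|\langle\sigma\cdot x\rangle^ru_0\|_{L^2(\mathcal H_{\{\sigma,\kappa\}})}$.
\end{theolett}

It is easier to prove a slightly stronger statement, in which the regions do not move. Set
\[
\Lambda=\int_0^T\|u(t)\|_{W^{1,\infty}}\dd t,\qquad
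N=\int_{\R^n}\langle(\sigma\cdot x)_+\rangle^{2r}u_0^2\dd x .
\]

\begin{theorem}\label{main}
Let $\sigma$ satisfy \eqref{cone}, and let $r>0$, $m=\lfloor2r\rfloor$. Let $u\in C([0,T];H^{s_0})$ solve \eqref{ZK}, with $N<\infty$. Then for all $\gamma<\gamma'$, $0\le s\le m$ and $t,\delta\in(0,T]$,
\begin{gather}
\int_{\mathcal H_{\{\sigma,\gamma\}}}\langle\sigma\cdot x\rangle^{2r-s}(J^su(x,t))^2\dd x\le Ct^{-s}N,\label{M1}\\
\int_\delta^T\!\!\int_{Q_{\{\sigma,\gamma,\gamma'\}}}(J^{m+1}u)^2\dd x\dd t\le C\delta^{-m}N.\label{M2}
\end{gather}
If $2r\notin\mathbb Z$, then also
\begin{equation}\label{M3}
\int_\delta^T\!\!\int_{\mathcal H_{\{\sigma,\gamma\}}}\langle\sigma\cdot x\rangle^{2r-m-1}|\nabla J^mu|^2\dd x\dd t\le C\delta^{-m}N.
\end{equation}
The constant $C$ depends only on $n,r,\sigma,\gamma,T$ and an upper bound for $\Lambda$, and in \eqref{M2} on $\gamma'$.
\end{theorem}

The same energy inequality gives the exponential case, \cite[Theorem 1.5]{MR}, in a few lines. For related results in exponentially weighted spaces, see \cite{Kato83,DL}.

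\begin{theorem}\label{expo}
Let $\sigma$ satisfy \eqref{cone}, and let $u\in C([0,T];H^{s_0})$ solve \eqref{ZK}. Suppose that $e^{b\sigma\cdot x}u_0\in L^2(\mathcal H_{\{\sigma,\kappa\}})$ for some $b>0$ and $\kappa\in\R$. Then for every multi-index $\beta$ and $0<t\le T$,
\[
\|e^{b\sigma\cdot x}\partial^\beta u(t)\|_{L^2(\R^n)}\le Ct^{-|\beta|/2}\|e^{b\sigma\cdot x}u_0\|_{L^2(\R^n)}<\infty,
\]
where $C$ depends only on $n,b,\sigma,\beta,T$ and an upper bound for $\Lambda$.
\end{theorem}

Several ingredients of the proofs are old. The weighted energy identity is Kato's \cite{Kato83}, and its positivity under \eqref{cone} is used in \cite{CMPS,LP}. Trading one power of the weight for one derivative is the scheme of \cite{KF,CKS}. Translates of a bounded monotone weight come from the monotonicity formulas of Martel and Merle \cite{MM}. They were applied to higher derivatives by Laurent and Martel \cite{LM} and, for ZK, in \cite{CMPS}. Lemma \ref{product} is Moser's product estimate \cite{Mos} applied cube by cube. Lemma \ref{mult} uses conjugation by exponentials, as in Combes and Thomas \cite{CT}.

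The simplification lies in how these are combined. The energy inequality is linear in the weight, and its constant is invariant under translation. Unbounded weights can therefore be introduced \emph{after} all integrations by parts, by Tonelli's theorem. Fractional derivatives enter only at the end, at a fixed time, so they never act on the nonlinearity.

\begin{remark}
\begin{itemize}
\item[(i)] The exponent $r-\frac s2$ given by \eqref{M1} is strictly larger than $r_s$ when neither $s$ nor $2r$ is an integer. Like \cite{MR}, we do not treat the range $m<s\le2r$.
\item[(ii)] The space $H^{s_0}$ serves only to approximate $u$ by smooth solutions with $\Lambda$ bounded. Both theorems therefore hold in any local theory that provides this approximation, in every dimension; compare \cite[Remark 3.3]{MR}, where $n\ge4$ is excluded. The proofs are unchanged for $n=1$, and so they apply to the KdV solutions of \cite{KPV} with data in $H^s(\R)$, $s>\frac34$.
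\end{itemize}
\end{remark}

\subsection{Organization}
Section \ref{prelim} introduces the weights and proves two inequalities for functions of $x$ alone. Section \ref{poly} contains the energy inequality and the proofs of Theorems \ref{main} and \ref{MRthm}. Theorem \ref{expo} is proved in Section \ref{secexp}.

\subsection{Notation and preliminaries}
We write $\langle z\rangle=(1+|z|^2)^{1/2}$, $z_+=\max\{z,0\}$, $J^s=(1-\Delta)^{s/2}$, $H^\infty=\bigcap_kH^k$, $\widehat f(\xi)=\int e^{-ix\cdot\xi}f\dd x$, and
\[
|f|_k^2=\sum_{|\alpha|\le k}(\partial^\alpha f)^2 .
\]
The constants implicit in $\lesssim$ and $\sim$ never depend on the parameters $a,\lambda,\delta$ or on the time variables.

Besides Theorem \ref{LWP}, we quote only the Gagliardo-Nirenberg inequality \cite{Nir} on a unit cube $K$: if $l\ge1$ and $|\beta|=j\le l$, then
\begin{equation}\label{GN}
\|\partial^\beta f\|_{L^{2l/j}(K)}\lesssim\|f\|_{L^\infty(K)}^{1-j/l}\|f\|_{H^l(K)}^{j/l}.
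\end{equation}

\section{Preliminary results}\label{prelim}

\subsection{The weights}
Fix an affine function $y=y(x)=\omega\cdot x+y_0$. For $a\in\R$ set
\[
\phi_a(x)=1+\tanh(y-a),\qquad\psi_a(x)=\sech(y-a).
\]
From $\tanh'=\sech^2=1-\tanh^2$ and $\sech'=-\sech\tanh$ we get
\begin{equation}\label{weights}
\phi_a=\int_a^\infty\psi_{a'}^2\dd a',\qquad\nabla\phi_a=\omega\psi_a^2,\qquad\psi_a^2\le2\phi_a,\qquad|\partial^\alpha\psi_a|\lesssim\psi_a .
\end{equation}
We define
\begin{equation}\label{DE}
D_k(a;f)=\int\psi_a^2|f|_k^2\dd x,\qquad
E_k(a;f)=\int\phi_a|f|_k^2\dd x=\int_a^\infty D_k(a';f)\dd a'.
\end{equation}

Powers of $y$ are recovered by integrating in $a$:
\begin{align}
\int_1^\infty a^p\psi_a^2\dd a&\gtrsim y^p&&\text{if }y\ge1,\ p\in\R,\label{lower}\\
\int_1^\infty a^p\psi_a^2\dd a&\lesssim(1+y_+)^p&&\text{if }y\in\R,\ p\ge0.\label{upper}
\end{align}
For \eqref{lower}, keep only $y\le a\le y+1$. For \eqref{upper}, use $a\le(1+y_+)(1+|y-a|)$.

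\subsection{Products and fractional derivatives}

\begin{lemma}\label{product}
If $u\in H^\infty$ and $|\alpha|\le k$, then $F_\alpha=\partial^\alpha(u\partial_{x_1}u)-u\partial_{x_1}\partial^\alpha u$ satisfies
\[
\int\phi_aF_\alpha^2\dd x\lesssim\|\nabla u\|_{L^\infty}^2E_k(a;u).
\]
\end{lemma}

\begin{proof}
We have $F_0=0$. If $\alpha\ne0$, then $F_\alpha$ is a linear combination of products $\partial^\beta f\,\partial^{\beta'}g$, where $f,g$ are first derivatives of $u$ and $|\beta|+|\beta'|=l:=|\alpha|-1$. On any unit cube $K$, H\"older's inequality and \eqref{GN} give
\[
\|\partial^\beta f\,\partial^{\beta'}g\|_{L^2(K)}^2\lesssim\|\nabla u\|_{L^\infty}^2\int_K|u|_k^2\dd x
\]
(for $l=0$ this is immediate). By \eqref{weights}, $|\nabla\log\phi_a|\le2|\omega|$, so $\sup_K\phi_a\lesssim\inf_K\phi_a$. Multiply the last display by $\sup_K\phi_a$ and sum over a tiling of $\R^n$.
\end{proof}

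\begin{lemma}\label{mult}
Assume $|\omega|\le\frac12$. Let $k\ge0$ be an integer, $0\le s\le k$ and $\lambda>0$. For $f\in H^\infty$,
\begin{gather}
\|\psi_aJ^sf\|_{L^2}^2\lesssim\lambda^sD_0(a;f)+\lambda^{s-k}D_k(a;f),\label{J1}\\
\|\psi_aJ^{k+1}f\|_{L^2}^2+\|\psi_a\nabla J^kf\|_{L^2}^2\lesssim D_{k+1}(a;f).\label{J2}
\end{gather}
\end{lemma}

\begin{proof}
By density we may take $f\in C_c^\infty$. Let $A$ be one of the operators $J^s$, $J^{k+1}$, $\partial_{x_j}J^k$, and let $\ell$ be its order. For $\zeta=\xi+i\eta$ with $|\eta|<1$, the number $1+\sum_j\zeta_j^2$ has positive real part. Hence the symbol $A(\zeta)$ is holomorphic in this tube, and $|A(\zeta)|\lesssim\langle\xi\rangle^\ell$ there. Let $A_\pm$ be the Fourier multipliers with symbols $A(\xi\mp i\omega)$.

The function $g=\psi_af$ is in $C_c^\infty$, so $\widehat g$ is entire and rapidly decreasing in the tube. The Fourier transform of $e^{\pm\omega\cdot x}g$ is $\widehat g(\xi\pm i\omega)$. Shifting the contour in the inversion formula by $\mp i\omega$ gives $A(e^{\pm\omega\cdot x}g)=e^{\pm\omega\cdot x}A_\pm g$. Since $f=\cosh(y-a)g$, it follows that
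\[
\psi_aAf=\frac{e^{y-a}A_+g+e^{a-y}A_-g}{e^{y-a}+e^{a-y}} .
\]
Thus $|\psi_aAf|\le|A_+g|+|A_-g|$, and Plancherel's theorem gives
\[
\|\psi_aAf\|_{L^2}\lesssim\|\psi_af\|_{H^\ell}.
\]
For integer $j\ge0$, the Leibniz rule and \eqref{weights} give $\|\psi_af\|_{H^j}^2\lesssim D_j(a;f)$. This proves \eqref{J2}. For \eqref{J1}, use in addition $\langle\xi\rangle^{2s}\le\lambda^s+\lambda^{s-k}\langle\xi\rangle^{2k}$, which is checked separately for $\langle\xi\rangle^2\le\lambda$ and $\langle\xi\rangle^2>\lambda$.
\end{proof}

\section{Polynomial decay: Proof of Theorems \ref{main} and \ref{MRthm}}\label{poly}

For a solution $u$ we write $D_k(a,t)=D_k(a;u(t))$ and $E_k(a,t)=E_k(a;u(t))$. The next lemma is our only energy estimate.

\begin{lemma}\label{energy}
Let $\omega$ satisfy \eqref{cone}, and let $u\in C([0,T];H^\infty)$ solve \eqref{ZK}. For all integers $k\ge0$, all $a\in\R$ and $0\le t_0\le t_1\le T$,
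\begin{equation}\label{key}
E_k(a,t_1)+\int_{t_0}^{t_1}D_{k+1}(a,t)\dd t\le CE_k(a,t_0),
\end{equation}
where $C$ depends only on $n,k,\omega,T$ and an upper bound for $\Lambda$.
\end{lemma}

\begin{proof}
For $|\alpha|\le k$, the function $v=\partial^\alpha u$ solves $\partial_tv+\partial_{x_1}\Delta v+u\partial_{x_1}v=-F_\alpha$. Multiply by $2\phi_av$ and integrate by parts, which is allowed because $\phi_a$ and its derivatives are bounded:
\[
\frac{d}{dt}\int\phi_av^2+\int\psi_a^2\,q(\nabla v)
=\int\big(\partial_{x_1}\Delta\phi_a+\partial_{x_1}(\phi_au)\big)v^2-2\int\phi_avF_\alpha .
\]
Here
\[
q(\xi)=\omega_1|\xi|^2+2\xi_1\,\omega\cdot\xi\ge3\omega_1\xi_1^2-2|\omega'||\xi_1||\xi'|+\omega_1|\xi'|^2\ge c|\xi|^2
\]
with $c>0$, because $\omega_1>0$ and $|\omega'|^2<3\omega_1^2$. By \eqref{weights} and Lemma \ref{product}, the right-hand side of the identity is $\lesssim(1+\|u\|_{W^{1,\infty}})E_k$. Sum over $|\alpha|\le k$ and add the inequality $cD_0\le2cE_k$. This gives
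\[
\partial_tE_k+cD_{k+1}\lesssim(1+\|u(t)\|_{W^{1,\infty}})E_k,
\]
and Gronwall's inequality yields \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose
\[
y=1+\frac{\sigma\cdot x-\gamma}{2|\sigma|}.
\]
Then $\omega=\sigma/(2|\sigma|)$ satisfies \eqref{cone} and $|\omega|=\frac12$. We have $\mathcal H_{\{\sigma,\gamma\}}=\{y>1\}$, and $y\sim\langle\sigma\cdot x\rangle$ on this set. Also, $1+y_+\sim\langle(\sigma\cdot x)_+\rangle$ on $\R^n$. In Steps 1 and 2 we assume $u\in C([0,T];H^\infty)$.

\smallskip
\noindent\underline{\bf Step 1: integer derivatives.} For $0\le k\le m+1$ define
\[
I_k(t)=\int_1^\infty a^{2r-k}D_k(a,t)\dd a\in[0,\infty].
\]
By \eqref{upper}, $I_0(0)\lesssim N$.

Let $k\le m$, so that $p=2r-k\ge0$. The measure on $[1,\infty)$ consisting of a unit mass at $a=1$ plus $pa^{p-1}\dd a$ gives mass $a^p$ to the interval $[1,a]$. By \eqref{DE} and Tonelli's theorem, the integral of $E_k(\cdot,t)$ against it is $I_k(t)$. Integrating \eqref{key} against this measure, we obtain
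\begin{equation}\label{moments}
I_k(t_1)+\int_{t_0}^{t_1}\big(D_{k+1}(1,t)+(2r-k)I_{k+1}(t)\big)\dd t\lesssim I_k(t_0),
\end{equation}
where the term with $I_{k+1}$ is absent if $k=2r$. All terms are nonnegative, so no a priori decay of $u(t)$ has been used.

In particular, $I_0(t)\lesssim N$. If $k<m$, then $2r-k\ge1$, and \eqref{moments} with index $k+1$ and then with index $k$ gives
\begin{equation}\label{halving}
\frac t2\,I_{k+1}(t)\lesssim\int_{t/2}^tI_{k+1}(t')\dd t'\lesssim I_k(t/2).
\end{equation}
By induction,
\begin{equation}\label{Ik}
I_k(t)\lesssim t^{-k}N,\qquad0\le k\le m,\quad0<t\le T.
\end{equation}
Now \eqref{moments} with $k=m$, $t_0=\delta$, $t_1=T$ gives
\begin{equation}\label{top}
\int_\delta^T\big(D_{m+1}(1,t)+(2r-m)I_{m+1}(t)\big)\dd t\lesssim\delta^{-m}N.
\end{equation}

\smallskip
\noindent\underline{\bf Step 2: the operators $J^s$.} Use \eqref{lower}, then \eqref{J1} with $k=m$ and $\lambda=a/t$, and then \eqref{Ik}:
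\begin{align*}
t^s\int_{\{y>1\}}y^{2r-s}(J^su)^2\dd x
&\lesssim\int_1^\infty t^sa^{2r-s}\|\psi_aJ^su(t)\|_{L^2}^2\dd a\\
&\lesssim I_0(t)+t^mI_m(t)\lesssim N.
\end{align*}
This is \eqref{M1}. Since $\psi_1$ is bounded below on $Q_{\{\sigma,\gamma,\gamma'\}}$, \eqref{J2} and \eqref{lower} give
\begin{gather*}
\int_{Q_{\{\sigma,\gamma,\gamma'\}}}(J^{m+1}u)^2\dd x\lesssim D_{m+1}(1,t),\\
\int_{\{y>1\}}y^{2r-m-1}|\nabla J^mu|^2\dd x\lesssim I_{m+1}(t).
\end{gather*}
By \eqref{top}, the first bound implies \eqref{M2}, and the second implies \eqref{M3} when $2r>m$.

\smallskip
\noindent\underline{\bf Step 3: approximation.} For general $u$, let $u_{0,j}=\rho_j*u_0$, where $\rho_j\ge0$ is a standard mollifier supported in the unit ball. We have $u_{0,j}^2\le\rho_j*u_0^2$, and the weight in $N$ varies by a bounded factor on unit balls. Hence the quantities $N_j$ associated with $u_{0,j}$ satisfy $N_j\lesssim N$.

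By Theorem \ref{LWP}, the smooth solutions $u_j$ converge to $u$ in $C([0,T];H^{s_0})$, so $\Lambda_j\to\Lambda$ by Sobolev embedding. Thus \eqref{M1}--\eqref{M3} hold for $u_j$, uniformly for large $j$. For each operator $A$ in these estimates, $Au_j\to Au$ in distributions, both for fixed $t$ and in space-time. Weak compactness and weak lower semicontinuity of the norm in the weighted $L^2$ spaces give the same estimates for $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MRthm}]
We may assume $\delta\le T$. By Theorem \ref{LWP}, $\Lambda\lesssim T\|u_0\|_{H^{s_0}}$. Moreover,
\[
N\le\langle\kappa\rangle^{2r}\|u_0\|_{L^2}^2+\|\langle\sigma\cdot x\rangle^ru_0\|_{L^2(\mathcal H_{\{\sigma,\kappa\}})}^2 .
\]
Apply Theorem \ref{main} with $\gamma=\kappa-\nu T$ and $\gamma'=\kappa+\tau$. Then $\mathcal H_t\subset\mathcal H_{\{\sigma,\gamma\}}$ and $Q_t\subset Q_{\{\sigma,\gamma,\gamma'\}}$ for $0\le t\le T$. Estimate \eqref{B1} is \eqref{M1} with $s=0$, the case $t=0$ being trivial. Estimates \eqref{B2} and \eqref{B3} follow from \eqref{M2} and \eqref{M3}. Finally, $m\le2r$ and $\lceil s\rceil\ge s$ imply $2r_s\le2r-s$, so \eqref{B4} follows from \eqref{M1}.
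\end{proof}

\section{Exponential decay: Proof of Theorem \ref{expo}}\label{secexp}

Take $y=2b\,\sigma\cdot x$; Lemma \ref{energy} places no restriction on $|\omega|$. Put $X_k(t)=\int e^y|u(t)|_k^2\dd x$. Then $X_0(0)<\infty$, because $u_0\in L^2$ and $e^y$ is bounded outside $\mathcal H_{\{\sigma,\kappa\}}$. By \eqref{weights} and Tonelli's theorem,
\[
\int_\R e^a\phi_a\dd a=\int_\R e^a\psi_a^2\dd a=\pi e^y .
\]
For smooth $u$, integrating \eqref{key} against $e^a\dd a$ therefore gives
\[
X_k(t_1)+\int_{t_0}^{t_1}X_{k+1}(t)\dd t\lesssim X_k(t_0),\qquad k\ge0.
\]
As in \eqref{halving}, $tX_{k+1}(t)\lesssim X_k(t/2)$, and hence $X_k(t)\lesssim t^{-k}X_0(0)$ for every $k$. Since $e^y$ varies by a bounded factor on unit balls, Step 3 above extends this estimate to general $u$. \qed

\end{document}
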